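# A short proof of the Sims–Williams theorem on primitive ideals of Deaconu–Renault groupoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sims and Williams classified the primitive ideals of the C\*-algebra of an action of $\mathbb N^k$ by local homeomorphisms. We prove their theorem in full from the definitions, using only the Baire category theorem and basic C\*-algebra theory. The main step is a compactness argument showing that two primitive ideals with the same intersection with $C_0(X)$ differ by a gauge automorphism. This reduces the classification to one generic point in each orbit closure.

## 1. The theorem

Let $X$ be a second-countable locally compact Hausdorff space. Let $n\mapsto T^n$ be an action of $\mathbb N^k$ on $X$ by local homeomorphisms, not necessarily surjective. These are exactly the hypotheses of [SW]. The Deaconu–Renault groupoid is
$$
G=\bigcup_{m,n\in\mathbb N^k}Z_{m,n},\qquad
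Z_{m,n}=\{(u,m-n,v)\in X\times\mathbb Z^k\times X: T^mu=T^nv\}.
$$
The orbit of $x\in X$ is $[x]=\{u:(u,g,x)\in G\text{ for some }g\}$. Put
$$
H(x)=\{m-n:\ T^m=T^n\text{ on some nonempty relatively open subset of }\overline{[x]}\}
$$
and $H(x)^\perp=\{z\in\mathbb T^k:z^g=1\text{ for all }g\in H(x)\}$. On $X\times\mathbb T^k$ define
$$
(x,z)\sim(y,w)\iff \overline{[x]}=\overline{[y]}\ \text{ and }\ \bar zw\in H(x)^\perp .
$$
This is an equivalence relation, because $H(x)^\perp$ is a group that depends only on $\overline{[x]}$.

**Theorem** (Sims–Williams [SW, Theorem 3.2]). *For each $(x,z)\in X\times\mathbb T^k$ there is an irreducible representation $\pi_{x,z}$ of $C^*(G)$ on $\ell^2([x])$ such that*
$$
\pi_{x,z}(f)\delta_v=\sum_{(u,g,v)\in G}z^gf(u,g,v)\,\delta_u\qquad(f\in C_c(G),\ v\in[x]).\tag{1}
$$
*Every primitive ideal of $C^*(G)$ has the form $\ker\pi_{x,z}$, and $\ker\pi_{x,z}=\ker\pi_{y,w}$ if and only if $(x,z)\sim(y,w)$. Thus $(x,z)\mapsto\ker\pi_{x,z}$ induces a bijection from $(X\times\mathbb T^k)/{\sim}$ onto $\operatorname{Prim}C^*(G)$.*

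### Previous proofs

Sims and Williams first prove that $G$ is amenable. Using Dickson's lemma, they find an open subset of each orbit closure on which periodicity is maximal, and they pass to it by Morita equivalence. They then divide by the interior of the isotropy, identify the algebra over this open set with an induced algebra, and apply a uniqueness theorem to its fibres.

Christensen and Neshveyev gave two further proofs, valid for all amenable second-countable Hausdorff étale groupoids injectively graded by an abelian group. The first [CN1, Theorems C and 6.1] uses their theory of isotropy fibres of ideals. It also uses part of the Effros–Hahn theorem for groupoids, due to Ionescu and Williams [IW], namely that every primitive ideal contains an induced primitive ideal.

The second [CN2] is the shortest earlier derivation I know. It deduces the classification from their description of the Jacobson topology, and relies on [IW] for the fact that every primitive ideal is induced. The recent extension [CN3] also relies on [IW]. To obtain the theorem above by these routes, one needs both the amenability of $G$ and the measure-theoretic work behind [IW].

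### What is new

The contribution is the proof. We show directly that the gauge action is transitive on the primitive ideals lying over a given closed subset of $X$. We then observe that this one fact yields both difficult assertions of the theorem: that every primitive ideal occurs, and that equivalent pairs have equal kernels.

The proof uses no amenability, disintegration, Effros–Hahn theorem, Morita equivalence, quotient groupoid or induced algebra. It quotes no uniqueness theorem, and no result of the papers cited here is an input. It does not recover the Jacobson topology or the wider class of groupoids treated in [CN1, CN2, CN3].

The individual ingredients have precedents.

- Studying primitive ideals through gauge-invariant ideals goes back to an Huef and Raeburn [aHR].
- Lemma 2 is a form of the known classification of gauge-invariant ideals. In [BCS, Proposition 3.9] that classification is deduced from a gauge-invariant uniqueness theorem; see [CN3, vWW] for generalisations. We prove it directly.
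- Lemma 3 rests on the classical principle that quasi-orbits of a compact group are orbits (compare [MR]). Transitivity of a torus on strata of primitive ideals is also familiar in ring theory [GL].
- Lemma 4 is a standard type of Baire argument (compare [R]).
- The test element in Lemma 5 is a localised version of the one in [SW, Lemma 4.1].

## 2. Conventions

Ideals are closed and two-sided. We use freely that $a$, $a^*a$ and $aa^*$ lie in the same ideals, that injective homomorphisms of C\*-algebras are isometric, and that primitive ideals are prime.

We recall the construction of $C^*(G)$. The groupoid operations are
$$
(u,g,t)(t,g',v)=(u,g+g',v),\qquad (u,g,v)^{-1}=(v,-g,u),
$$
and the range and source maps are $r(u,g,v)=u$ and $s(u,g,v)=v$. Topologise $Z_{m,n}$ as a closed subset of $X\times X$. Since $T^l$ is locally injective, $Z_{m,n}$ is open in $Z_{m+l,n+l}$. Give $G$ the topology in which every $Z_{m,n}$ is an open subspace. Then $G$ is locally compact and Hausdorff, $r$ and $s$ are local homeomorphisms, and the unit space $Z_{0,0}$, identified with $X$, is clopen.

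The space $C_c(G)$ is a $*$-algebra under $(ff')(\gamma)=\sum_{\eta\zeta=\gamma}f(\eta)f'(\zeta)$ and $f^*(\gamma)=\overline{f(\gamma^{-1})}$. The algebra $A=C^*(G)$ is its universal completion for $*$-representations bounded by
$$
\|f\|_I=\sup_{u\in X}\max\Big\{\sum_{r(\gamma)=u}|f(\gamma)|,\ \sum_{s(\gamma)=u}|f(\gamma)|\Big\}.
$$
We need three routine consequences of these definitions.

**(a)** $C_0(X)$ is a C\*-subalgebra of $A$, and
$$
(hfh')(u,g,v)=h(u)f(u,g,v)h'(v)\qquad(h,h'\in C_c(X),\ f\in C_c(G)).
$$
In particular, $C_c(X)$ contains an approximate unit for $A$.

**(b)** Call $f\in C_c(G)$ *elementary* if it is supported in an open set on which $r$ and $s$ are injective. By partitions of unity, elementary functions span $C_c(G)$. If $f$ is elementary, then $f^*f$ and $ff^*$ lie in $C_c(X)$, and
$$
(f^*f)(v)=\sum_{s(\gamma)=v}|f(\gamma)|^2,\qquad (ff^*)(u)=\sum_{r(\gamma)=u}|f(\gamma)|^2 .
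$$

**(c)** The automorphisms $\alpha_z(f)(u,g,v)=z^gf(u,g,v)$ of $C_c(G)$ preserve $\|\cdot\|_I$. They extend to a strongly continuous action $\alpha$ of $\mathbb T^k$ on $A$, the *gauge action*. The contraction $E(a)=\int_{\mathbb T^k}\alpha_z(a)\,dz$ sends $f\in C_c(G)$ to its restriction to the clopen set $\{(u,g,v)\in G:g=0\}=\bigcup_nZ_{n,n}$.

For an ideal $I$ of $A$, let $F(I)$ be the closed subset of $X$ determined by
$$
I\cap C_0(X)=\{h\in C_0(X):h|_{F(I)}=0\}.
$$

## 3. The proof

### The representations

**Lemma 1.** *Formula (1) defines an irreducible representation of $A$. Its kernel $P_{x,z}$ satisfies*
$$
F(P_{x,z})=\overline{[x]}\qquad\text{and}\qquad P_{x,z}=\alpha_{\bar z}(P_{x,1}).
$$

*Proof.* Formula (1) assigns to $f$ the matrix
$$
M_f(u,v)=\sum_{g:\,(u,g,v)\in G}z^gf(u,g,v)\qquad(u,v\in[x]).
$$
Its absolute row and column sums are at most $\|f\|_I$, so $\|M_f\|\le\|f\|_I$ by the Schur test. The definitions give $M_{ff'}=M_fM_{f'}$ and $M_{f^*}=M_f^*$. Hence (1) defines a representation of $A$, and $\pi_{x,z}=\pi_{x,1}\circ\alpha_z$. For $h\in C_0(X)$ we have $\pi_{x,z}(h)\delta_v=h(v)\delta_v$. The two stated identities follow.

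Let $S$ commute with $\pi_{x,z}(A)$. Since $C_0(X)$ separates points, $S$ is diagonal. Given $(u,g,x)\in G$, choose an elementary $f$ with $f(u,g,x)=1$. Then $\pi_{x,z}(f)\delta_x=z^g\delta_u$, so the diagonal entries of $S$ at $u$ and $x$ agree. Thus $S$ is a scalar. ∎

### Transitivity of the gauge action

**Lemma 2.** *If $I$ and $J$ are ideals of $A$ with $I\cap C_0(X)\subset J$, then $\bigcap_{z\in\mathbb T^k}\alpha_z(I)\subset J$.*

*Proof.* The sets $Z_{n,n}$ form an upward directed family of open subgroupoids. So the closures $B_n$ of $C_c(Z_{n,n})$ in $A$ form an upward directed family of C\*-subalgebras. Put $B=\overline{\bigcup_nB_n}$. By (c) and compactness of supports, $E(A)\subset B$.

Fix $n$ and $b\in I\cap B_n$. Let $h\in C_c(X)$ be real-valued, with $T^n$ injective on its support. For $f\in C_c(Z_{n,n})$, the function $hfh$ vanishes off the unit space, by (a). Hence $hB_nh\subset C_0(X)$, and
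$$
(bh)^*(bh)=h\,b^*b\,h\in I\cap C_0(X)\subset J .
$$
So $bh\in J$. By partitions of unity such functions $h$ span $C_c(X)$, which contains an approximate unit. Therefore $b\in J$.

We have shown that $I\cap B_n\subset J$. Since $B_n/(I\cap B_n)$ embeds isometrically in $A/I$, it follows that $\|b+J\|\le\|b+I\|$ for all $b\in B_n$. By continuity this inequality holds on $B$, so $I\cap B\subset J$.

Now let $a\in\bigcap_z\alpha_z(I)$. Then $E(a^*a)\in I\cap B\subset J$. The continuous function $z\mapsto\alpha_z(a^*a)+J$ takes positive values in $A/J$ and has integral zero, so it vanishes identically. Taking $z=1$ gives $a\in J$. ∎

**Lemma 3.** *If $P$ and $Q$ are primitive ideals with $F(P)=F(Q)$, then $P=\alpha_z(Q)$ for some $z\in\mathbb T^k$.*

*Proof.* We first show that $\alpha_z(Q)\subset P$ for some $z$. Suppose not. Given $z$, choose a positive $a\in\alpha_z(Q)$ with $\|a+P\|>1$. The function
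$$
w\mapsto\|a+\alpha_w(Q)\|=\|\alpha_{\bar w}(a)+Q\|
$$
is continuous and vanishes at $z$, so it is less than $1$ on an open neighbourhood $V$ of $z$. By functional calculus, the element $(a-1)_+$ of $A$ lies in $I_V=\bigcap_{w\in V}\alpha_w(Q)$ but not in $P$.

Cover $\mathbb T^k$ by finitely many such sets $V_1,\dots,V_N$. No $I_{V_i}$ is contained in $P$, yet Lemma 2 gives
$$
I_{V_1}\cap\dots\cap I_{V_N}=\bigcap_{w\in\mathbb T^k}\alpha_w(Q)\subset P .
$$
This is impossible because $P$ is prime.

So $\alpha_z(Q)\subset P$ for some $z$. By symmetry, $\alpha_w(P)\subset Q$ for some $w$. With $t=zw$ we obtain
$$
\alpha_t(P)\subset\alpha_z(Q)\subset P,
$$
and hence $\alpha_{t^j}(P)\subset\alpha_z(Q)$ for every $j\ge1$. In a compact group, the positive powers of any element come arbitrarily close to $1$. Since $\alpha_z(Q)$ is closed, $P\subset\alpha_z(Q)$. ∎

### A generic point

**Lemma 4.** *For every primitive ideal $P$ there is $p\in X$ such that $\overline{[p]}=F(P)$ and*
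$$
(p,g,p)\in G\ \Longrightarrow\ g\in H(p).\tag{2}
$$

*Proof.* Put $F=F(P)$. It is nonempty by (a), since $P\ne A$. For an elementary $f$, applying (b) to $f^*f$ and to $ff^*$ gives
$$
f|_{s^{-1}(F)}=0\iff f\in P\iff f|_{r^{-1}(F)}=0.\tag{3}
$$
Elementary functions separate points from closed sets, so $s^{-1}(F)=r^{-1}(F)$. That is, $F$ is a union of orbits.

Let $U,V\subset X$ be open sets meeting $F$. Choose $h\in C_c(U)$ and $h'\in C_c(V)$ outside $P$. Since $P$ is prime, $h'Ah\not\subset P$, so $h'fh\notin P$ for some elementary $f$. The function $h'fh$ is elementary, so (3) gives $\gamma\in G$ with $s(\gamma)\in U$ and $r(\gamma)\in V\cap F$. As $V$ was arbitrary, the relatively open set
$$
D_U=F\cap r(s^{-1}(U))
$$
is dense in $F$.

For $m,n\in\mathbb N^k$ the set $C_{m,n}=\{u\in F:T^mu=T^nu\}$ is closed, so its boundary in $F$ is closed and nowhere dense in $F$. Fix a countable base of $X$. By Baire's theorem there is a point $p\in F$ that lies in none of these boundaries, and lies in $D_U$ for every basic $U$ meeting $F$.

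The orbit $[p]$ is contained in $F$ and meets every such $U$, so $\overline{[p]}=F$. If $(p,g,p)\in G$, then $g=m-n$ for some $m,n$ with $p\in C_{m,n}$. By the choice of $p$, it lies in the interior of $C_{m,n}$ relative to $F$. Hence $g\in H(p)$. ∎

### Distinguishing kernels

**Lemma 5.** *If $P_{x,z}=P_{y,w}$, then $(x,z)\sim(y,w)$.*

*Proof.* Let $P$ be the common kernel and put $F=F(P)$. By Lemma 1, $\overline{[x]}=F=\overline{[y]}$.

Let $g\in H(x)$. Then $g=m-n$, where $T^m=T^n$ on $U\cap F$ for some open $U\subset X$ meeting $F$. Shrinking $U$ around a point of $F$, we may assume that $T^m$ is injective on $U$. Choose $h\in C_c(U)$ with $h|_F\ne0$. Define $f\in C_c(Z_{m,n})\subset C_c(G)$ by
$$
f(u,g,v)=h(u)h(v)\qquad\text{for }(u,g,v)\in Z_{m,n}.
$$
For $u\in U$ and $v\in U\cap F$ we have
$$
T^mu=T^nv\iff T^mu=T^mv\iff u=v .
$$
So (1) gives $\pi_{x,z}(f)=z^g\pi_{x,z}(h^2)$ and $\pi_{y,w}(f)=w^g\pi_{y,w}(h^2)$. Thus $P$ contains both $f-z^gh^2$ and $f-w^gh^2$, and hence $(z^g-w^g)h^2$. Since $h^2\notin P$, we conclude that $z^g=w^g$. ∎

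### Proof of the Theorem

Lemma 1 provides the irreducible representations, and Lemma 5 shows that equal kernels come from equivalent pairs.

*Every primitive ideal occurs.* Let $P$ be primitive, and take $p$ from Lemma 4. Then $F(P)=F(P_{p,1})$. By Lemmas 3 and 1, $P=\alpha_z(P_{p,1})=P_{p,\bar z}$ for some $z$.

*Equivalent pairs have equal kernels.* Suppose that $(x,z)\sim(y,w)$. Lemma 4, applied to $P_{x,z}$, gives a point $p$ satisfying (2) with $\overline{[p]}=\overline{[x]}=\overline{[y]}$. By Lemmas 3 and 1 there are $z',w'\in\mathbb T^k$ with
$$
P_{x,z}=P_{p,z'}\qquad\text{and}\qquad P_{y,w}=P_{p,w'} .
$$
Lemma 5 now gives
$$
(p,z')\sim(x,z)\sim(y,w)\sim(p,w').
$$
By (2), therefore, $(z')^g=(w')^g$ whenever $(p,g,p)\in G$. Hence, for all $f\in C_c(G)$,
$$
\langle\pi_{p,z'}(f)\delta_p,\delta_p\rangle
=\sum_{g:\,(p,g,p)\in G}(z')^gf(p,g,p)
=\langle\pi_{p,w'}(f)\delta_p,\delta_p\rangle .
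$$
Both representations are irreducible, so $\delta_p$ is cyclic for both. By uniqueness of the GNS representation they are unitarily equivalent. Thus
$$
P_{x,z}=P_{p,z'}=P_{p,w'}=P_{y,w}.\qquad ∎
$$

## 4. Remarks

**1.** The proof did not need the fact, established in [SW], that $H(x)$ is a group. It follows from Lemma 4. Take $p$ satisfying (2) with $\overline{[p]}=\overline{[x]}$. If $g\in H(x)$, then density of $[p]$ gives $u\in[p]$ with $(u,g,u)\in G$, and conjugating gives $(p,g,p)\in G$. Together with (2), this shows that $H(x)$ is the isotropy group $\{g:(p,g,p)\in G\}$.

**2.** Second countability is used only in Lemma 4, and finite generation of $\mathbb N^k$ is not used at all. The proof applies unchanged to actions of any submonoid of a countable abelian group $\Gamma$, with $\Gamma$ and $\widehat\Gamma$ in place of $\mathbb Z^k$ and $\mathbb T^k$.
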